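\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\bS}{\mathbf S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\sgn}{\mathrm{sgn}}
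\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}

\title[Fourier transform and endoscopy]{Fourier transform and endoscopy for representations with closed generic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper describes how the Fourier transform acts on the endoscopic pieces of the space of orbital integrals of a linear representation. Let $G$ be a connected reductive group over a local field $E$ of characteristic zero, and let $V$ be a finite-dimensional representation of $G$ over $E$. We make one assumption: \emph{the generic $G$-orbits in $V$ are closed}. The generic stabilizer $H$ is then reductive, possibly disconnected. The assumption holds for the tangent space of every reductive symmetric space and, by \cite{Po}, for every representation of a semisimple group with reductive generic stabilizer.

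For the adjoint representation over a $p$-adic field, Waldspurger showed that the Fourier transform preserves stable distributions \cite[Cor.~1.6]{W1}, and later treated the distributions attached to an endoscopic datum \cite{W2}. Kazhdan and Varshavsky \cite[Appendix B]{KV} extended this to pairs of inner forms, and Chen and Luo \cite{CL} gave a local treatment of real Lie algebras. Related identities for the symmetric spaces of Guo and Jacquet appear in \cite{Z}, \cite{Li}.

The work closest to ours is that of Kazhdan and Polishchuk \cite{KP}. They call a representation of a simply connected semisimple group \emph{nice} if $H$ is connected and reductive. For such a representation they prove that the Fourier transform of a stable distribution is stable up to an explicit sign, provided that $E$ is $p$-adic and that $G$ is simple or $H$ is semisimple (Theorem 2.4.1 of \cite{KP}, with a version for inner forms in Theorem 2.7.1). When $H$ is semisimple they prove the analogous statement for stable functions (Theorem 2.4.2). They conjecture that Theorems 2.4.1 and 2.4.2 hold for all nice representations over all local fields.

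We show that stability is one case of a statement about the whole endoscopic decomposition, and that this statement does not require $V$ to be nice.

\medskip\noindent
{\bf Definition}. An (endoscopic) \emph{type} is an orbit of the normalizer $N_G(H)$ on the centre $\Hom(\pi_1(H^\circ),\C^*)$ of the dual group of $H^\circ$.
\medskip

A generic point $x$ and a Galois invariant element $\kappa$ of the corresponding centre determine a $\kappa$-orbital integral and a type. Let $\DD_\fe(V)$ be the weak closure of the span of the $\kappa$-orbital integrals of type $\fe$; we let these distributions live on all pure inner forms of $V$ at once. The orthogonal representation $\fg/\fh$ of $H^\circ$ gives a character $\sgn:\pi_1(H^\circ)\to\{\pm1\}$. Our main result (Theorem \ref{main}) is the equality
$$\FF(\DD_\fe(V))=\DD_{\fe\cdot\sgn}(V^\vee)$$
for every type $\fe$ and every $E$, archimedean or not. Our second result (Theorem \ref{all}) is that $\FF$ respects the closure of the span of all generic orbital integrals. This closure can be smaller than the space of invariant distributions. For instance, when $\SL_2$ acts on $2\times2$ matrices by left multiplication, the generic orbital integrals are also invariant under right multiplication. The assumption on orbits cannot be omitted: for $\SL_2$ acting on $E^2$, the integral over the open orbit is a Haar measure, whose Fourier transform is supported at $0$.

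These results decide both parts of the conjecture in \cite{KP}. The part about stable distributions is the case where $\fe$ is trivial and $V$ is nice. The part about stable functions is false over every $E\ne\C$. Over $p$-adic fields it becomes true, for all our $V$, under a cuspidality condition that is empty when $H^\circ$ is semisimple.

The outline of the proof of the main theorem comes from \cite{W1} and \cite{KP}: Poisson summation over a number field, Kottwitz's stabilization, and a special test function at an auxiliary place. The interpretation of the sign through the Weil index of a Hessian is also due to \cite{KP}. Three further ingredients are needed. First, for a general type the global stabilizers have infinite covolume, so the integrated Poisson formula diverges. We truncate it, in the spirit of Arthur, and keep only its leading coefficient (see \cite{Sa} for a different regularization). Second, we construct a test function such that both it and its Fourier transform are supported on generic points and single out a prescribed type. Third, the components of $H$ are controlled by a choice of number field and by Chebotarev's theorem. Over $\R$ the $\kappa$-orbital integrals do not separate orbits, and there we prove Theorem \ref{all} by a local argument with invariant differential operators.

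Section \ref{algsec} contains the invariant theory. In Section \ref{locsec} we state the theorems, draw their consequences and carry out the local arguments. Section \ref{globsec} contains the global formula and the proof of the main theorem. The counterexample is in Section \ref{exsec}.

\medskip\noindent
{\it Notation}. Fields have characteristic zero, and $\Ga_k=\Gal(\ov k/k)$. We write $p:V\to B$ and $p:V^\vee\to B^\vee$ for the categorical quotients. The stabilizer of $x$ is $H_x$, with Lie algebra $\fh_x$ and component group $\Pi_x=H_x/H_x^\circ$. For a cocharacter $\la$ acting on a space $Q$, we denote by $Q^{>0}$ the sum of the positive weight spaces, and by $w(\la,Q)$ the sum of the positive weights, counted with multiplicity.

\section{Algebraic results}\label{algsec}

In this section $G$ and $V$ are defined over an arbitrary field $k$.

\subsection{Representations with closed generic orbits}

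Let $V_0$ be the set of $x\in V$ such that $Gx$ is closed and $H_x$ acts trivially on $V/\fg x$. It is stable under dilations. Luna's slice theorem \cite{Lu1} gives the following facts. The set $V_0$ is non-empty exactly when generic orbits are closed, as we always assume. It equals $p^{-1}(B_0)$ for a smooth open subset $B_0\subset B$. The map $V_0\to B_0$ is \'etale locally trivial with fibre $G/H$, where $H$ is reductive.

Let $x\in V_0(k)$, and let $L$ be an $H_x$-stable complement to $\fg x$. Then
\begin{equation}\label{module}
V\simeq\fg/\fh_x\oplus L,\qquad L\subset V^{H_x}.
\end{equation}
In particular $H_x^\circ$ acts trivially on $\det V$. Every point of $Y=(x+L)\cap V_0$ has stabilizer $H_x$, and $p|_Y$ is \'etale at $x$. The map
\begin{equation}\label{slice}
G/H_x\times Y\to V\times_BY,\qquad (g,z)\mapsto(gz,z),
\end{equation}
is a bijective morphism onto a smooth variety, hence an isomorphism.

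\begin{lem}\label{cochar}
Let $x\in V_0(k)$, and let $\la$ be a cocharacter of $G$ over $k$ such that $x_\la=\lim_{t\to0}\la(t)x$ exists. Then $\la$ acts trivially on $\det V$, and $w(\la,V)\le w(\la,\fg)$. If equality holds, then $\la$ is central in $H^\circ_{x_\la}$ and $x_\la\in G(k)x$.
\end{lem}

\begin{proof}
The point $x_\la$ lies in the closed orbit $Gx$ and is fixed by $\la$. By \eqref{module} at $x_\la$, the action of $\la$ on $\det V$ is trivial and $w(\la,V)=w(\la,\fg)-w(\la,\fh_{x_\la})$. In the case of equality $\fh_{x_\la}^{>0}=0$, so $\la$ is central in the reductive group $H^\circ_{x_\la}$. The unipotent group $\exp(\fg^{>0})$ then acts on the affine space $x_\la+V^{>0}$ with trivial stabilizer at $x_\la$. The orbit of $x_\la$ is closed because the group is unipotent, and open because $\fg^{>0}x_\la=V^{>0}$. So the orbit map is a $k$-isomorphism onto $x_\la+V^{>0}$, which contains $x$.
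\end{proof}

\subsection{Critical points}

The next proof uses minimal vectors \cite{KN} in the same way as \cite[Prop.~1.1.2]{KP}.

\begin{prop}\label{crit}
The generic orbits in $V^\vee$ are closed. For every $y\in V_0^\vee(k)$ there is $x\in V_0(k)$ such that $\lan\fg x,y\ran=0$, $H_x=H_y$, and the $H_x$-invariant quadratic form
$$q(\xi)=\tfrac12\lan\xi^2x,y\ran=\tfrac12\lan x,\xi^2y\ran$$
on $\fg/\fh_x$ is non-degenerate.
\end{prop}

\begin{proof}
If $x$ and $y$ are generic and $\lan\fg x,y\ran=0$, then $y\in(V/\fg x)^\vee$ is fixed by $H_x$. By symmetry $H_x=H_y$. The bilinear form $(\xi,\eta)\mapsto\lan\xi\eta x,y\ran=-\lan\eta x,\xi y\ran$ is then symmetric, and it is the polar form of $q$. The required points $x$ form a Zariski open subset of the vector space $(\fg y)^\perp$. It suffices to show that this subset is non-empty, so we may take $k=\C$.

Choose a positive Hermitian form on $V$ invariant under a maximal compact subgroup of $G(\C)$, and let $\theta$ be the Cartan involution. The form gives an antilinear bijection $v\mapsto v^*$ from $V$ to $V^\vee$ with $(gv)^*=\theta(g)v^*$. This bijection maps $V_0$ onto $V_0^\vee$, which is therefore non-empty. After moving $y$ in its orbit we have $y=x^*$, where $x\in V_0$ has minimal length in its orbit. Then $\lan\fg x,y\ran=0$. For $\xi\notin\fh_x$ we have $\lan\xi x,\theta(\xi)y\ran=\|\xi x\|^2\ne0$, so $q$ is non-degenerate.
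\end{proof}

Thus $V$ and $V^\vee$ have the same generic stabilizer. For $x,y$ as in the proposition, put $L=(\fg y)^\perp$ and $L'=(\fg x)^\perp$. Non-degeneracy of $q$ gives mutually dual decompositions
\begin{equation}\label{decomp}
V=\fg x\oplus L,\qquad V^\vee=\fg y\oplus L',
\end{equation}
with $x\in L$, $y\in L'$, and with $H_x$ acting trivially on $L$ and $L'$.

\subsection{Stable conjugacy and types}\label{twistsec}

A $G$-torsor $P$ over $k$ defines a pure inner form $(G_P,V_P)$ of $(G,V)$, with the same quotient $B$. By a \emph{generic $k$-point} we mean a pair $(P,x)$ with $x\in(V_P)_0(k)$, usually written $x$. An isomorphism of generic points is an isomorphism of torsors carrying one vector to the other. The isomorphism classes lying over $p(x)$ correspond to the elements of $H^1(k,H_x)$.

Twisting by a cocycle $c$ with values in $H_x^\circ$ gives a generic point $x^c$. As in \cite{K82}, the points isomorphic to some $x^c$ are said to be \emph{stably conjugate} to $x$. A stable class over $p(x)$ is thus determined by its image in $H^1(k,\Pi_x)$.

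The group $\Pi_x(k)$ acts on $H^1(k,H_x^\circ)$ by $(a\cdot c)_\sigma=hc_\sigma\sigma(h)^{-1}$, where $h\in H_x(\ov k)$ lifts $a$. The element $h$ is an isomorphism $x^c\to x^{a\cdot c}$. By \cite[I.5.5]{Se}, the orbits of this action are the isomorphism classes in the stable class of $x$, and the stabilizer of $c$ has order
\begin{equation}\label{index}
n(x^c):=[H_{x^c}(k):H_{x^c}^\circ(k)].
\end{equation}

For a connected reductive group $I$, let $\pi_1(I)$ be the quotient of the cocharacter lattice by the coroot lattice. Put
$$Z_x=\Hom(\pi_1(H_x^\circ),\C^*),\qquad \fK_x=\pi_0(Z_x^{\Ga_k}),\qquad d(x)=\dim Z_x^{\Ga_k}.$$
Then $d(x)$ is the dimension of the maximal split central torus $A_x$ of $H_x^\circ$. The Galois module $Z_x$ and the torus $A_x$ are unchanged when $x$ is replaced by $x^c$.

The \emph{type} of a pair $(x,\kappa)$, where $\kappa\in Z_x$, is the $G(\ov k)$-conjugacy class of $(H_x,\kappa)$. This agrees with the definition in the introduction. The set of types is the same for $V$ and $V^\vee$, and it is unchanged by extensions of algebraically closed fields.

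Let $(Q,q)$ be an orthogonal representation of $I$. Add hyperbolic planes with trivial action so that $\dim Q\ge3$. We get a Galois invariant character
$$s_Q:\pi_1(I)\to\pi_1(\SO(q))=\{\pm1\},\qquad s_Q(\la)=(-1)^{w(\la,Q)},$$
which does not depend on $q$. The representation $\fg/\fh_x$ of $H_x^\circ$ is orthogonal by Proposition \ref{crit}, and we put $\sgn=s_{\fg/\fh_x}\in Z_x^{\Ga_k}$. This element is fixed by the normalizer of $H_x$, so $\fe\mapsto\fe\cdot\sgn$ is an involution of the set of types.

\section{Orbital integrals over local fields}\label{locsec}

In this section $k=E$ is a local field and $\Ga=\Ga_E$. We fix a non-trivial additive character $\psi$ of $E$. The self-dual measure on $E$ turns volume forms into measures.

\subsection{Local Kottwitz pairing}

For a connected reductive group $I$ over $E$, Kottwitz \cite[Thm.~1.2]{K86} attaches to each $c\in H^1(E,I)$ a character $\lan c,\cdot\ran$ of $\pi_0(\Hom(\pi_1(I),\C^*)^\Ga)$. For $p$-adic $E$ this identifies $H^1(E,I)$ with the group of all such characters. The pairing is functorial in $I$ \cite{Bo}. The twisting bijection $H^1(E,I^c)\to H^1(E,I)$ multiplies it by $\lan c,\cdot\ran$ \cite[Lemma~1.4]{K86}.

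If $h$ lifts $a\in\Pi_x(E)$, then conjugation by $h$ is an $E$-isomorphism of $H_x^\circ$ onto its twist by $a\cdot1$. Hence
\begin{equation}\label{affine}
\lan a\cdot c,\kappa\ran=\lan a\cdot1,\kappa\ran\lan c,a^{-1}\kappa\ran\qquad(c\in H^1(E,H_x^\circ),\ \kappa\in\fK_x).
\end{equation}

Let $\epsilon(q)$ and $\gamma(q)$ be the Hasse--Witt invariant and the Weil index of a quadratic form $q$. The following lemma is a variant of \cite[Lemma~2.2.1]{KP}.

\begin{lem}\label{sign}
Let $(Q,q)$ be an orthogonal representation of $I$, and let $q^c$ be the twist of $q$ by $c\in H^1(E,I)$. Then $\gamma(q^c)/\gamma(q)=\epsilon(q^c)\epsilon(q)=\lan c,s_Q\ran$.
\end{lem}

\begin{proof}
The two forms have equal rank and discriminant, so the first equality is in \cite[nos.~25--28]{We}. For the second we may assume, by functoriality, that $I=\SO(q)$ and $\dim Q\ge3$. Both sides then equal the image of $c$ in $H^2(E,\{\pm1\})$ under the coboundary map of the spin covering, by \cite{Sp} and \cite[Lemma~1.8]{K86} respectively.
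\end{proof}

\subsection{Distributions of a given type}

Let $\Sch(V)$ be the space of half-densities $f|\nu|^{1/2}$, where $f$ is a Schwartz--Bruhat function on $V(E)$ and $\nu$ is a constant volume form. Once $\nu$ is chosen we identify $f|\nu|^{1/2}$ with $f$, and we use the dual form on $V^\vee$. The action of $G(E)$ and the Fourier transform are then
$$(gf)(v)=|\det g|^{-1/2}f(g^{-1}v),\qquad \FF f(v')=\int f(v)\psi(\lan v,v'\ran)|\nu|.$$
The map $\FF:\Sch(V)\to\Sch(V^\vee)$ is equivariant and independent of $\nu$. If $G$ is semisimple, half-densities are just functions. Following the approach to quotient stacks in \cite{Sa}, we put
$$\bS(V)=\bigoplus_{P\in H^1(E,G)}\Sch(V_P),$$
a finite sum on which $\FF$ acts term by term. A distribution is a linear functional on $\bS(V)$, continuous if $E$ is archimedean.

Let $(P,x)$ be a generic $E$-point. Choose volume forms on $V_P$, $\fg_P$ and $\fh_x$. The group $H_x^\circ$ fixes them, so they remain rational for every twist $x^c$, and we use them for all twists. The group $H_x$ multiplies them by roots of unity, so the isomorphisms $x^c\to x^{a\cdot c}$ preserve the measures. For $\phi=(\phi_P)\in\bS(V)$ and $\kappa\in Z_x^\Ga$ set
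$$O_x(\phi)=\int_{H_x^\circ(E)\backslash G_P(E)}(g\phi_P)(x)\,dg,\qquad
O_x^\kappa(\phi)=\sum_{c\in H^1(E,H_x^\circ)}\lan c,\kappa\ran\,O_{x^c}(\phi).$$
Since $O_x$ is invariant, it does not matter how a torsor is identified with the chosen representative of its class. The distribution $O^\kappa_x$ depends only on the image of $\kappa$ in $\fK_x$. The properties of the pairing give
\begin{equation}\label{change}
O_x^\kappa=\lan c,\kappa\ran\,O_{x^c}^\kappa,\qquad O_x^\kappa=\lan a\cdot1,\kappa\ran\,O_x^{a^{-1}\kappa}\quad(a\in\Pi_x(E)).
\end{equation}

Let $U$ be a small neighbourhood of $x$ in $x+L(E)$. Then $p$ maps $U$ isomorphically onto an open subset of $B_0(E)$, and \eqref{slice} gives
\begin{equation}\label{tube}
(G_P/H_x)(E)\times U\simeq\{v\in V_P(E):p(v)\in p(U)\}.
\end{equation}
The same holds for every twist, with the same $U$. By \eqref{slice}, regular functions on $G_P/H_x$ are bounded by polynomials in $gz$, uniformly for $z\in U$. So the orbital integrals converge and are smooth functions of $z\in U$. For archimedean $E$ the resulting map $\bS(V)\to C^\infty(U)$ is continuous.

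\medskip\noindent
{\bf Definition}. For a type $\fe$, let $\NN_\fe(V)\subset\bS(V)$ be the common kernel of the $O_x^\kappa$, taken over all generic $E$-points $x$ and all $\kappa\in Z_x^\Ga$ such that $(x,\kappa)$ has type $\fe$. Let $\DD_\fe(V)$ be the annihilator of $\NN_\fe(V)$, that is, the weak closure of the span of these $O_x^\kappa$.

\begin{thm}\label{main}
Let $G$ be a connected reductive group over a local field of characteristic zero, and let $V$ be a representation of $G$ with closed generic orbits. Then for every type $\fe$ one has $\FF(\NN_\fe(V))=\NN_{\fe\cdot\sgn}(V^\vee)$. Equivalently, $\FF(\DD_\fe(V))=\DD_{\fe\cdot\sgn}(V^\vee)$.
\end{thm}

Intersecting with the summand $\Sch(V)$ gives a statement about $V(E)$ alone.

\begin{thm}\label{all}
Under the same assumptions, let $\phi\in\Sch(V)$. Then $O_x(\phi)=0$ for all $x\in V_0(E)$ if and only if $O_y(\FF\phi)=0$ for all $y\in V_0^\vee(E)$.
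\end{thm}

Theorem \ref{main} is proved in \S\ref{proofsec}. If $E\ne\R$, Fourier inversion on the finite groups $H^1(E,H_x^\circ)$ shows that $\bigcap_\fe\NN_\fe(V)$ is the common kernel of all the $O_x$. So Theorem \ref{all} follows from Theorem \ref{main} in that case. The case $E=\R$ is proved in \S\ref{realsec}.

\subsection{Stable distributions and stable functions}

Suppose first that $G$ is semisimple and simply connected and that $V$ is nice. Let $C$ be a central subgroup acting trivially on $V$, and let $(G',V')$ be the twist of $(G,V)$ by a class in $H^1(E,G/C)$, with the transported volume forms. For a generic $E$-point $b$ of the quotient, let $\delta_b$ be integration over the $E$-points of $p^{-1}(b)$. Let $\delta_b^\epsilon$ be the same integral with each point $y$ weighted by the Hasse--Witt invariant of the Killing form restricted to $\fh_y$; this restriction is non-degenerate \cite[Lemma~1.1.4]{KP}. Let $e$ be the product of the Hasse--Witt invariants of the Killing forms of $\fg$ and $\fg'$.

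\begin{cor}
Let $\phi\in\Sch(V)$ and $\phi'\in\Sch(V')$. Then $\delta_b(\phi)=\delta_b(\phi')$ for all $b\in B_0(E)$ if and only if $\delta^\epsilon_b(\FF\phi)=e\,\delta_b^\epsilon(\FF\phi')$ for all $b\in B_0^\vee(E)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $G/C$, the trivial type and $\phi-\phi'\in\bS(V)$. The stabilizers are connected, so $O^1_x(\phi-\phi')=\delta_{p(x)}(\phi)-\delta_{p(x)}(\phi')$. Since $\sgn=s_\fg s_{\fh_y}$, Lemma \ref{sign} gives $O_y^{\sgn}(\FF\phi-\FF\phi')=\pm\bigl(\delta^\epsilon_{p(y)}(\FF\phi)-e\,\delta^\epsilon_{p(y)}(\FF\phi')\bigr)$.
\end{proof}

This is \cite[Thm.~2.7.1]{KP}, and for $\phi'=0$ it is \cite[Thm.~2.4.1]{KP}, now for all nice $V$ and all $E$. By continuity, shrinking $V_0$ as is done there changes nothing.

We return to general $G$ and $V$. Call $\phi\in\bS(V)$ \emph{stable} if $O_{x^c}(\phi)=O_x(\phi)$ for all $x$ and $c$, and \emph{$\sgn$-stable} if $O_{x^c}(\phi)=\lan c,\sgn\ran O_x(\phi)$ for all $x$ and $c$. Call it \emph{cuspidal} if $O_x(\phi)=0$ whenever $d(x)>0$.

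\begin{cor}\label{cusp}
If $E$ is $p$-adic, then $\FF$ maps the stable cuspidal elements of $\bS(V)$ onto the $\sgn$-stable cuspidal elements of $\bS(V^\vee)$.
\end{cor}

\begin{proof}
If $d(x)=0$, then $\fK_x=Z_x^\Ga$. If $d(x)>0$, every element of $\fK_x$ has infinitely many representatives in $Z_x^\Ga$. By Fourier inversion the two spaces are therefore $\bigcap_{\fe\ne1}\NN_\fe(V)$ and $\bigcap_{\fe\ne\sgn}\NN_\fe(V^\vee)$.
\end{proof}

When $H$ is semisimple every $\phi$ is cuspidal, so this contains \cite[Thm.~2.4.2]{KP}.

\subsection{Local computation}

The next proposition plays the role of \cite[Prop.~8.2]{W1} and of the stationary phase computation in \cite[\S2.6]{KP}.

\begin{prop}\label{packet}
Let $E$ be $p$-adic, $y\in V_0^\vee(E)$, $\kappa\in Z_y^\Ga$ and $\kappa^\vee=\kappa\cdot\sgn$. Assume that the distribution $O_y^{\kappa^\vee}$ is not zero. Then there is $\phi\in\bS(V)$ with the following properties.
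\begin{enumerate}
\item[(i)] Every point $z$ in the support of $\phi$ or of $\FF\phi$ is generic, and $d(z)=d(y)$.
\item[(ii)] If $O_z^\eta(\phi)\ne0$, then $(z,\eta s)$ has the type of $(y,\kappa)$ for some $s\in(Z_z^\Ga)^\circ$.
\item[(iii)] Every point over $p(y)$ in the support of $\FF\phi$ is stably conjugate to $y$.
\item[(iv)] $O_y^{\kappa^\vee}(\FF\phi)\ne0$, and $O_y^\eta(\FF\phi)=0$ for $\eta\in\fK_y$ outside the $\Pi_y(E)$-orbit of $\kappa^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $x$, $q$, $L$, $L'$ as in Proposition \ref{crit} and \eqref{decomp}, and write $H=H_x=H_y$. Regard $q$ as a form on an $H$-stable complement $\fm$ to $\fh_x$ in $\fg$, and put $m=\dim\fm$. Choose a cocycle $c$ in each class of $H^1(E,H^\circ)$. Twisting leaves $L$ and $L'$ unchanged, so $V^c=\fm^cx\oplus L$ and $(V^\vee)^c=\fm^cy\oplus L'$.

For each $c$ choose a lattice $M_c\subset\fm^c(E)$, and let $M_c^\perp$ be its dual for $\psi$ and the polar form of $q^c$. We take $M_c$ so large that $\psi(q^c)=1$ on $M_c^\perp$ and that Weil's formula \cite{We} holds:
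$$\int_{M_c}\psi(-q^c(\xi))\,d\xi=\gamma(-q^c)\,|\det q^c|^{-1/2}.$$
Here $\det q^c$ is the determinant of the polar form relative to the volume form. It does not depend on $c$, and $\vol(M_c)\vol(M_c^\perp)=|\det q|^{-1}$. Fix a lattice $\Lambda\subset L(E)$ and put $\Lambda_c=M_cx\oplus\Lambda$. The dual lattice is $\Lambda_c^\perp=M_c^\perp y\oplus\Lambda^\perp$, with $\Lambda^\perp\subset L'(E)$.

For $t\in E^*$ let $\phi_c$ be the function on $V^c(E)$ equal to $\psi(-\lan v,y\ran)$ on $t^2x+t\Lambda_c$ and to zero elsewhere. Then $\FF\phi_c$ is supported on $y+t^{-1}\Lambda_c^\perp$, where
$$\FF\phi_c(v')=|t|^{\dim V}\vol(\Lambda_c)\,\psi(t^2\lan x,v'-y\ran).$$
Put $z_l=t^2x+tl$ for $l\in\Lambda$, and let $|t|$ be large. By the inverse function theorem at $x$ and at $y$, the maps
$$(\xi,l)\mapsto\exp(\xi/t)z_l,\qquad(\xi,l')\mapsto\exp(\xi/t)(y+t^{-1}l')$$
are bijections of $M_c\times\Lambda$ and $M_c^\perp\times\Lambda^\perp$ onto the supports of $\phi_c$ and $\FF\phi_c$. The points $z_l$ are generic, have stabilizer $H$, and have distinct images under $p$. The same is true of the points $y+t^{-1}l'$. This proves (i) and (iii) for every linear combination of the $\phi_c$.

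As $z_l\in L$ and $y\in L'$, the terms linear in $\xi$ vanish in the expansions
\begin{align*}
\lan\exp(\xi/t)z_l,y\ran&=\lan z_l,y\ran+q^c(\xi)+O(|t|^{-1}),\\
t^2\lan x,\exp(\xi/t)y-y\ran&=q^c(\xi)+O(|t|^{-1}).
\end{align*}
For large $|t|$ the errors lie in the kernel of $\psi$, and the measure on the orbits is $|t|^{-m}d\xi$. The domain of integration in $O_{z_l^c}$ or $O_{y^c}$ covers the orbit $n_c:=n(y^c)$ times. Using Lemma \ref{sign}, we find
\begin{align*}
O_{z_l^c}(\phi_c)&=n_c|t|^{-m}\psi(-\lan z_l,y\ran)\int_{M_c}\psi(-q^c(\xi))\,d\xi=n_c\,u(l)\lan c,\sgn\ran,\\
O_{y^c}(\FF\phi_c)&=n_c|t|^{\dim V-m}\vol(\Lambda_c)\vol(M_c^\perp)=n_c\,u',
\end{align*}
where $u(l)$ and $u'>0$ do not depend on $c$. Over $p(z_l)$ the support of $\phi_c$ meets only the isomorphism class of $z_l^c$. Over $p(y)$ the support of $\FF\phi_c$ meets only that of $y^c$.

Now put $\phi=\sum_c\lan c,\kappa^\vee\ran^{-1}\phi_c$. By \eqref{index}, $n_c$ is the order of the stabilizer of $c$ in $\Pi_y(E)$. Therefore
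$$O^\eta_{z_l}(\phi)=u(l)R(\kappa,\eta),\qquad O_y^\eta(\FF\phi)=u'R(\kappa^\vee,\eta),$$
where, by \eqref{affine} and orthogonality of characters,
$$R(\kappa,\eta):=\sum_{a\in\Pi_y(E)}\sum_c\lan c,\kappa\ran^{-1}\lan a\cdot c,\eta\ran=|\fK_y|\sum_{a:\ \eta=a\kappa\text{ in }\fK_y}\lan a\cdot1,\eta\ran.$$
If $O_z^\eta(\phi)\ne0$, then $z$ is stably conjugate to some $z_l$, and by \eqref{change} we may assume $z=z_l$. Since $(H,a\kappa)$ is conjugate to $(H,\kappa)$, the formula for $R$ gives (ii). It also gives the vanishing in (iv). Finally, since $O_y^{\kappa^\vee}\ne0$, \eqref{change} shows that $\lan a\cdot1,\kappa^\vee\ran=1$ for every $a$ fixing $\kappa^\vee$ in $\fK_y$. Hence $R(\kappa^\vee,\kappa^\vee)>0$.
\end{proof}

\subsection{Real orbital integrals}\label{realsec}

Here $E=\R$. Let $\NN\subset\Sch(V)$ be the common kernel of the $O_x$, $x\in V_0(\R)$.

\begin{lem}\label{reallem}
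Let $\delta$ be a continuous $G(\R)$-invariant functional on $\Sch(V)$.
\begin{enumerate}
\item[(a)] If $\delta$ is supported over a compact subset of $B_0(\R)$, then $\delta(\NN)=0$.
\item[(b)] If $D$ is a real invariant polynomial vanishing on $V\setminus V_0$, then $\delta(D^j\NN)=0$ for some $j\ge1$.
\item[(c)] Invariant differential operators with constant coefficients preserve $\NN$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $p(V(\R))$ is closed in $B(\R)$ \cite{Lu2}, \cite{RS}. By a partition of unity on $B_0(\R)$ we may thus assume that $\delta$ is supported over a compact subset of $p(U)$, with $U$ as in \eqref{tube}. The space $(G/H_x)(\R)$ is a finite union of $G(\R)$-orbits. On the product of one such orbit with $U$, an invariant distribution is the orbital integral followed by a distribution on $U$. This expresses $\delta$ through the $O_z$ on compactly supported $\phi$, and by continuity on all $\phi$.

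(b) Choose $j$ so that $\delta$ is bounded by a Schwartz seminorm involving only derivatives of order less than $j$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. The derivatives of order less than $j$ of $s\mapsto s^j\chi(s/\varepsilon)$ tend to zero uniformly as $\varepsilon\to0$. Hence $\delta(D^j\chi(D/\varepsilon)\phi)\to0$. Let $r$ be the sum of the squares of a finite set of generators of $\R[V]^G$. For every Schwartz function $f$ we have $\chi(r/R)f\to f$ as $R\to\infty$. Since (a) applies to $\chi(r/R)(1-\chi(D/\varepsilon))D^j\delta$, we obtain (b) by letting $R\to\infty$ and then $\varepsilon\to0$.

(c) For such an operator $\partial$, the functional $O_x\circ\partial$ is invariant and supported over $p(x)$. Apply (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{all} for $E=\R$]
By symmetry it suffices to show that $O_y(\FF\phi)=0$ for $\phi\in\NN$ and $y\in V_0^\vee(\R)$. Take $x\in V_0(\R)\cap(\fg y)^\perp$, using Proposition \ref{crit}. The map $p$ is smooth at $y$, with fibre $Gy$. So there is a real invariant polynomial $u$ on $V^\vee$ with $u(y)=0$ and $du(y)=x$. As $B\setminus B_0$ is a closed cone, there is a homogeneous real invariant polynomial $D$ on $V$ that vanishes on $V\setminus V_0$ but not at $x$. Let $j$ be given by Lemma \ref{reallem}(b) for $\delta=O_y\circ\FF$, and put $N=j\deg D$.

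Let $D(\partial)$ be the constant coefficient operator on $V^\vee$ with symbol $D$. On the orbit of $y$ the function $u$ vanishes and the invariant function $D(du)$ equals $D(x)$. Leibniz's rule therefore gives
$$O_y\bigl(D(\partial)^j(u^N\FF\phi)\bigr)=N!\,D(x)^j\,O_y(\FF\phi).$$
By Lemma \ref{reallem}(c), $u^N\FF\phi=\FF\phi'$ with $\phi'\in\NN$. So the left side is a multiple of $\delta(D^j\phi')=0$.
\end{proof}

\section{Global methods}\label{globsec}

In this section $G$ and $V$ are defined over a number field $F$, with adeles $\A$ and local rings of integers $\OO_v$. We fix embeddings $\ov F\to\ov{F_v}$ and a non-trivial character of $\A/F$. Adelic groups carry Tamagawa measures. These differ from the products of the local measures defined by rational volume forms by positive factors, which do not change under inner twisting. We absorb these factors into the local orbital integrals.

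We shall use the following results about a connected reductive group $I$ over $F$. Put $\fK=\pi_0(\Hom(\pi_1(I),\C^*)^{\Ga_F})$.
\begin{enumerate}
\item[(G1)] Only finitely many classes in $H^1(F,I)$ are trivial outside a given finite set of places \cite{BS}.
\item[(G2)] An element $(c_v)\in\bigoplus_vH^1(F_v,I)$ comes from $H^1(F,I)$ if and only if $\prod_v\lan c_v,\kappa\ran=1$ for all $\kappa\in\fK$ \cite[Prop.~2.6]{K86}.
\item[(G3)] The Tamagawa number $\tau(I)=\vol(I(F)\backslash I(\A)^1)$ is the same for all inner forms of $I$, and an element as in (G2) has exactly $|\fK|/\tau(I)$ preimages (\cite[(4.2.2), (5.1.1)]{K84} and \cite{K88}, together with the Hasse principle \cite{PR}).
\end{enumerate}

\subsection{Adelic test functions}

A \emph{test function} is a family $\phi=(\phi_v)$, $\phi_v\in\bS(V_{F_v})$, such that almost every $\phi_v$ is the \emph{unit}, namely the characteristic function of $V(\OO_v)$ on the trivial torsor. Let $P$ be a $G$-torsor over $F$. Identify its localizations with the chosen local representatives, integrally at almost all places, as Lang's theorem permits. We obtain a Schwartz--Bruhat half-density $\phi_P$ on $V_P(\A)$, which we regard as a function by means of a rational volume form. By (G1), $\phi_P=0$ for all but finitely many $P$. For $g\in G_P(F)\backslash G_P(\A)$ put $\theta_{\phi,P}(g)=\sum_{z\in V_P(F)}(g\phi_P)(z)$. The Poisson formula states that
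\begin{equation}\label{poisson}
\theta_{\phi,P}=\theta_{\FF\phi,P}.
\end{equation}

\begin{lem}\label{unram}
Let $(P,x)$ be a generic $F$-point. The following hold for almost all $v$.
\begin{enumerate}
\item[(a)] The map $H_x(K)\to\Pi_x(K)$ is onto for every finite extension $K$ of $F_v$.
\item[(b)] If $z\in V_P(\OO_v)$ and $p(z)=p(x)$, then the class of $z$ in $H^1(F_v,\Pi_x)$ is unramified. If this class is trivial, then $z\in G_P(\OO_v)x$.
\item[(c)] If $c\in H^1(F_v,H_x^\circ)$ and $x^c$ is isomorphic to a point of $V_P(\OO_v)$, then $c=1$. For $g\in G_P(F_v)$, one has $g^{-1}x\in V_P(\OO_v)$ exactly when $g\in H_x^\circ(F_v)G_P(\OO_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Away from finitely many places, the closed embedding $G_P/H_x\to V_P$ extends to integral models, with $H_x^\circ$ reductive and $\Pi_x$ finite \'etale. By Lang's theorem and Hensel's lemma, $H_x^\circ$-torsors over $\OO_K$ are trivial. So $H_x(\OO_K)$ maps onto $\Pi_x(\OO_K)=\Pi_x(K)$, which gives (a). In (b), the transporter from $x$ to $z$ is an $H_x$-torsor over $\OO_v$, and its quotient by $H_x^\circ$ is finite \'etale. An $F_v$-point of this quotient is integral, and it lifts to the transporter. In (c), part (b) gives $x^c\simeq x$, so $c\in\Pi_x(F_v)\cdot1$, and this orbit is trivial by (a). The last assertion follows from (b) and the equality $H_x(F_v)=H_x^\circ(F_v)H_x(\OO_v)$.
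\end{proof}

We note two consequences. First, almost every factor of $\prod_vO_x^\kappa(\phi_v)$ equals $\vol G_P(\OO_v)/\vol H_x^\circ(\OO_v)$. So the product converges absolutely, and it vanishes only if a factor vanishes.

Second, let $\Omega\subset V_P(\A)$ be compact. Then only finitely many $G_P(F)$-orbits of generic points meet $G_P(\A)\Omega$. Indeed, their images lie in the finite set $B(F)\cap p(\Omega)$. Over each image there are finitely many stable classes, by (b) and the Hermite--Minkowski theorem. Each stable class contributes finitely many orbits, by (c) and (G1). Moreover, for each generic $x$ the set of $g\in H_x^\circ(\A)\backslash G_P(\A)$ with $g^{-1}x\in\Omega$ is compact, by (c) and because the orbit is closed.

\subsection{Truncation}

Fix a faithful self-dual representation $W$ of $G$ over $F$. In this subsection we also fix $P$, and we write $G,V,W$ for $G_P,V_P,W_P$. Choose a basis of $W$, let $\|u\|=\prod_v\max_i|u_i|_v$, and put
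$$\ell(g)=-\log\min_{0\ne u\in W(F)}\|g^{-1}u\|,\qquad g\in G(F)\backslash G(\A).$$
The difference $\ell(gg')-\ell(g)$ is bounded for $g'$ in a compact set, uniformly in $g$. A change of basis alters $\ell$ by a bounded amount.

Let $A\subset G$ be an $F$-split torus and $\fa=X_*(A)\otimes\R$. For $\la\in\fa$ let $e^\la\in A(\A)$ be the element on which each character $\chi$ equals $e^{\chi(\la)/[F:\Q]}$ at the infinite places and $1$ at the finite places. Let $N(\la)$ be the maximum of $\chi(\la)$ over the weights of $A$ in $W$. This is a norm on $\fa$. Using a basis of weight vectors and the product formula, we see that
\begin{equation}\label{height}
\ell(e^\la)=N(\la)+O(1).
\end{equation}

For $x\in V_0(F)$ and $A=A_x$ we have $H_x^\circ(\A)=H_x^\circ(\A)^1\times e^{\fa}$. Give $\fa$ the measure used in the definition of $\tau(H_x^\circ)$, which is normalized by the rational characters of $H_x^\circ$. Let $\omega(x)>0$ be the volume of $\{N\le1\}$, with $\omega(x)=1$ if $d(x)=0$. Twisting by a cocycle in $H_x^\circ$ changes neither this measure nor the weights of $A_x$ in $W$. Hence $\omega(x)$ depends only on the stable class of $x$.

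\begin{lem}\label{volume}
As $T\to\infty$, uniformly for $g$ in compact subsets of $G(\A)$,
$$T^{-d(x)}\vol\{h\in H_x^\circ(F)\backslash H_x^\circ(\A):\ell(hg)\le T\}\to\omega(x)\,\tau(H_x^\circ).$$
\end{lem}

\begin{proof}
It suffices to treat $g=1$. For fixed $h\in H_x^\circ(\A)^1$, \eqref{height} shows that $T^{-d(x)}\vol\{\la:\ell(e^\la h)\le T\}$ tends to $\omega(x)$. The element $h$ preserves each weight space $W_\chi$ of $A_x$, and its determinant there has adelic absolute value $1$. By Minkowski's theorem there is a non-zero $u\in W_\chi(F)$ with $\|h^{-1}u\|$ bounded independently of $h$. Thus $\ell(e^\la h)\ge N(\la)-O(1)$, uniformly in $h$. The lemma follows by dominated convergence on $H_x^\circ(F)\backslash H_x^\circ(\A)^1$.
\end{proof}

Fix $d\ge0$, and let $X$ be the set of $x\in V_0(F)$ with $d(x)\le d$. For a function $f$ on $V(\A)$ put
$$J_T(f)=T^{-d}\int_{g\in G(F)\backslash G(\A),\ \ell(g)\le T}\ \sum_{x\in X}(gf)(x)\,dg.$$

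\begin{lem}\label{bound}
Let $\Omega$ be a compact set of finite adelic points of $V$, and let $f_M(v)=(1+|v_\infty|)^{-M}1_\Omega(v_{\mathrm{fin}})$. If $M$ is large enough, then $J_T(f_M)$ is bounded for $T\ge1$.
\end{lem}

\begin{proof}
Let $A$ be a maximal split torus, $\fa^+$ a closed Weyl chamber, and $2\rho$ the sum of the positive roots with multiplicities. Reduction theory \cite[I.2.1]{MW} provides a compact set $K\subset G(\A)$ such that
$$\int_{G(F)\backslash G(\A)}\Phi(g)\,dg\ll\int_{\fa^+}\sup_{k\in K}\Phi(e^\la k)\,e^{-2\rho(\la)}d\la\qquad\text{for }\Phi\ge0.$$
We absorb $k$ by enlarging $\Omega$. By \eqref{height}, the truncation forces $N(\la)\le T+O(1)$.

Write $V=\bigoplus V_\chi$ and $m_\chi=\dim V_\chi$. The contributing points $x$ lie in a fixed lattice $\bigoplus_\chi\mathcal L_\chi\subset V(F\otimes\R)$. We group them according to the set $\Sigma$ of weights $\chi$ with $x_\chi\ne0$. Fix a set $\Sigma$ that occurs for some $x\in X$, and put
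$$\alpha(\la)=\sum_{\chi\in\Sigma}m_\chi\chi(\la)-2\rho(\la)-\tfrac12\sum_{\text{all }\chi}m_\chi\chi(\la),\qquad
\beta(\la)=\sum_{\chi\in\Sigma}\max(0,-\chi(\la)).$$
The last term of $\alpha$ comes from the factor $|\det g|^{-1/2}$. For any given $M'$ and sufficiently large $M$, the sum over the non-zero elements of $\mathcal L_\chi$ contributes a factor $O(\exp(m_\chi\chi(\la)-M'\max(0,-\chi(\la))))$. It therefore suffices to prove, for large $M'$, that
\begin{equation}\label{cone}
\int_{\la\in\fa^+,\ N(\la)\le T}e^{\alpha(\la)-M'\beta(\la)}d\la=O(T^d).
\end{equation}

Consider the rational polyhedral cone $\fc=\{\la\in\fa^+:\beta(\la)=0\}$. For integral $\la\in\fc$ the limit $x_\la$ exists. Lemma \ref{cochar} gives $\alpha(\la)\le w(\la,V)-w(\la,\fg)\le0$. Thus $\fc_0=\{\la\in\fc:\alpha(\la)\ge0\}$ is a face of $\fc$, and its integral points fall under the equality case of that lemma. The integral points $\la$ of the relative interior of $\fc_0$ all give the same limit $x_\la$, because the same weights in $\Sigma$ vanish on them. They generate a split central torus of $H^\circ_{x_\la}$ of dimension $\dim\fc_0$. As $x_\la\in G(F)x$, we get $\dim\fc_0\le d(x)\le d$.

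The distance to a polyhedral cone is at most a constant times the total violation of its defining inequalities \cite{Ho}. Applied to $\fc$ and $\fc_0$, this gives constants $C_1,C_2>0$ such that on $\fa^+$
$$\alpha\le C_1\beta,\qquad\dist(\cdot,\fc_0)\le C_2\bigl(\beta+\max(0,-\alpha)\bigr).$$
For $M'\ge C_1+1$ it follows that $\alpha-M'\beta\le-C_2^{-1}\dist(\cdot,\fc_0)$. So the integral in \eqref{cone} is $O(T^{\dim\fc_0})$.
\end{proof}

\subsection{Stabilization}

The following formula extends \cite[Thm.~3.2.1]{KP}, which is modelled on \cite[\S9]{K86} and concerns connected stabilizers with $d=0$.

\begin{thm}\label{stab}
Let $\phi$ be a test function. Assume that at some place $v_1$ the support of $\phi_{v_1}$ consists of generic $F_{v_1}$-points $z$ with $d(z)\le d$. Then
\begin{equation}\label{trace}
\lim_{T\to\infty}T^{-d}\sum_P\int_{\ell\le T}\theta_{\phi,P}(g)\,dg=\sum_x\frac{\omega(x)}{|\Pi_x(F)|}\sum_{\kappa\in\fK_x}\prod_vO_x^\kappa(\phi_v),
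\end{equation}
where $x$ runs over the stable classes of generic $F$-points with $d(x)=d$. The sum over $x$ converges absolutely.
\end{thm}

\begin{proof}
Fix $P$. The number $d(x)$ cannot decrease under field extension, so only points of $X$ contribute to $\theta_{\phi,P}$. We must therefore find the limit of $J_T(\phi_P)$. Let $O_x(f)$ denote the integral of $(gf)(x)$ over $H_x^\circ(\A)\backslash G_P(\A)$. Define a positive measure $\mu$ on $V_P(\A)$ by
$$\mu(f)=\sum_{x\in G_P(F)\backslash X,\ d(x)=d}\frac{\omega(x)\tau(H_x^\circ)}{n(x)}\,O_x(f).$$
If $f$ is bounded and compactly supported, only finitely many orbits contribute to $J_T(f)$. The orbit of $x$ contributes
$$\frac1{n(x)}\int_{H_x^\circ(\A)\backslash G_P(\A)}(gf)(x)\;T^{-d}\vol\{h\in H_x^\circ(F)\backslash H_x^\circ(\A):\ell(hg)\le T\}\,dg,$$
and the integrand has compact support. By Lemma \ref{volume}, $J_T(f)\to\mu(f)$. Lemma \ref{bound} and monotone convergence then give $\mu(f_M)<\infty$. For every $\varepsilon>0$, the function $\phi_P$ is the sum of a bounded compactly supported function and a function dominated by $\varepsilon f_M$. Hence $\mu(|\phi_P|)<\infty$ and $J_T(\phi_P)\to\mu(\phi_P)$.

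Summing over $P$ gives an absolutely convergent sum over isomorphism classes of generic $F$-points. By \eqref{index} and (G3), the stable class of $x$ contributes
$$\frac{\omega(x)}{|\Pi_x(F)|}\,\tau(H_x^\circ)\sum_{c\in H^1(F,H_x^\circ)}\prod_vO_{x^c}(\phi_v).$$
By (G2) and (G3),
$$\tau(H_x^\circ)\sum_{c}\prod_vO_{x^c}(\phi_v)=\sum_{(c_v)}\ \sum_{\kappa\in\fK_x}\prod_v\lan c_v,\kappa\ran\,O_{x^{c_v}}(\phi_v),$$
where $(c_v)$ runs over $\bigoplus_vH^1(F_v,H_x^\circ)$. Only finitely many terms are non-zero, by Lemma \ref{unram}(c). The right side is thus $\sum_\kappa\prod_vO_x^\kappa(\phi_v)$.
\end{proof}

\subsection{Global proof}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}]
Dilations preserve the spaces $\NN_\fe$. So the choice of $\psi$ is immaterial, and by Fourier inversion it suffices to prove that $\FF(\NN_\fe(V))\subset\NN_{\fe\cdot\sgn}(V^\vee)$. Suppose this fails. Then there are $\phi_0\in\NN_\fe(V)$, a generic $E$-point $y$ of $V^\vee$ and $\kappa\in Z_y^{\Ga_E}$ such that $(y,\kappa)$ has type $\fe$ and
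\begin{equation}\label{contra}
O_y^{\kappa^\vee}(\FF\phi_0)\ne0,\qquad\kappa^\vee=\kappa\cdot\sgn.
\end{equation}
Replacing $(G,V)$ by a pure inner form does not affect the statement, so we may assume $y\in V_0^\vee(E)$.

\smallskip\noindent
STEP 1. \emph{Globalization.} We construct a number field $F$ with a place $v_0$ such that $F_{v_0}=E$, and models of $G,V,y$ over $F$, with the following properties.
\begin{enumerate}
\item[(A)] $\Ga_F$ acts on $\Pi_y$ and $Z_y$ through a finite quotient $\Gal(F'/F)$. This quotient is the decomposition group at $v_0$ and also at a finite place $v_1\ne v_0$. In particular $\kappa\in Z_y^{\Ga_F}$.
\item[(B)] The distribution $O_y^{\kappa^\vee}$ is non-zero over every $F_v$.
\end{enumerate}

Choose a faithful representation $W$ and bases of $V$ and $W$, and regard $G$ as a subgroup of $\mathbf G=\GL(V)\times\GL(W)$. Split reductive groups and their representations are defined over $\Q$. So $G$ is conjugate over $\ov E$ to a $\Q$-subgroup $G_0$, and it defines an $E$-point of the smooth $\Q$-variety $\mathbf G/N_{\mathbf G}(G_0)$. The $\mathbf G(E)$-orbit of this point is open, and therefore contains a point with algebraic coordinates. We may thus assume that $(G,V)$ is defined over a number field $F_0$ dense in $E$. By \eqref{tube}, every point near $y$ is $G(E)$-conjugate to a nearby point of the slice through $y$. Such a point inherits an element $\kappa$ of type $\fe$, and it satisfies \eqref{contra} by continuity. After enlarging $F_0$ inside $E$ we may therefore assume $y\in V_0^\vee(F_0)$.

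Let $u_0$ be the place of $F_0$ given by $E$. Let $F_1\subset\ov E$ be a finite Galois extension of $F_0$ splitting $\Pi_y$ and $Z_y$. Replacing $F_0$ by $F_1\cap E$, we arrange that $\Gal(F_1/F_0)$ is the decomposition group at $u_0$. Let $S_0$ be the finite set of places $u\ne u_0$ that are infinite or at which Lemma \ref{unram}(a) fails for $y$. For $u\in S_0$ choose a finite extension $K_u$ of the completion such that $H_y(K_u)$ meets every component of $H_y$. By weak approximation and Krasner's lemma, there is a field extension $F/F_0$ of finite degree at least $2$ in which $u_0$ splits completely and all completions above $u\in S_0$ are isomorphic to $K_u$.

Put $F'=F_1F$. Every place of $F$ above $u_0$ has decomposition group $\Gal(F'/F)$. Let $v_0$ be one of them. If $E$ is $p$-adic, let $v_1$ be another. If $E$ is archimedean, then $\Gal(F'/F)$ is cyclic and Chebotarev's theorem provides $v_1$. This gives (A). At the places above $u_0$, (B) follows from \eqref{contra}. At any other place $v$, the map $H_y(F_v)\to\Pi_y(F_v)$ is onto, so $y^c\simeq y$ only for $c=1$. Hence
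\begin{equation}\label{bump}
O_y^{\kappa^\vee}(f)=O_y(f)>0
\end{equation}
for every $f\ge0$ with $f(y)>0$ that is supported close enough to $y$. This proves (B).

\smallskip\noindent
STEP 2. \emph{The formula for $V$.} Put $d=d(y)$; by (A) this number is the same over $F$ and over $F_{v_1}$. Let $\phi_{v_0}=\phi_0$. Let $\phi_{v_1}$ be given by Proposition \ref{packet} for $(y,\kappa)$ over $F_{v_1}$, which applies by (B). Complete these in any way to a test function $\phi$. By Proposition \ref{packet}(i), Theorem \ref{stab} applies to both $\phi$ and $\FF\phi$.

We claim that every term on the right of \eqref{trace} vanishes for $\phi$. Let $x$ be a generic $F$-point with $d(x)=d$, and let $\eta\in Z_x^{\Ga_F}$ satisfy $O_x^\eta(\phi_{v_1})\ne0$. Write $\Ga_1=\Ga_{F_{v_1}}$. By Proposition \ref{packet}(ii), $(x,\eta s)$ has type $\fe$ for some $s\in(Z_x^{\Ga_1})^\circ$. By Proposition \ref{packet}(i), $\dim Z_x^{\Ga_1}=d=\dim Z_x^{\Ga_F}$. So these two groups have the same identity component, and $s\in(Z_x^{\Ga_F})^\circ$. It follows that $O_x^\eta(\phi_0)=O_x^{\eta s}(\phi_0)$, which is zero because $\phi_0\in\NN_\fe(V)$. This proves the claim.

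By \eqref{poisson} we obtain $\sum_zI(z)=0$, where $I(z)$ is the term of \eqref{trace} for $\FF\phi$ and the stable class $z$.

\smallskip\noindent
STEP 3. \emph{Isolating the stable class of $y$.} Take a finite place $v\ne v_0,v_1$ and a compact open neighbourhood $U$ of $p(y)$ in $B^\vee(F_v)$. Multiplying $\FF\phi_v$ by $1_U\circ p$ multiplies $I(z)$ by $1_U(p(z))$, and Step 2 still applies. Let $U$ shrink to $p(y)$. By absolute convergence,
\begin{equation}\label{fibre}
\sum_{z:\ p(z)=p(y)}I(z)=0.
\end{equation}
This holds for every choice of the components $\phi_v$ with $v\ne v_0,v_1$.

Using (B), choose these components so that $O_y^{\kappa^\vee}(\FF\phi_v)\ne0$. Let $S$ be a finite set of places, containing $v_0$, $v_1$ and the infinite places, outside of which $\FF\phi_v$ is the unit and Lemma \ref{unram} holds for $y$. A stable class with a non-zero term in \eqref{fibre} is determined by its image $\zeta\in H^1(F,\Pi_y)$. This image is unramified outside $S$ by Lemma \ref{unram}(b), and trivial at $v_1$ by Proposition \ref{packet}(iii). Only finitely many classes $\zeta$ have these two properties.

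If such a $\zeta$ is trivial at every place outside $S$, then it is trivial. Indeed, the restriction of a representing cocycle to $\Ga_{F'}$ is a homomorphism that kills almost all decomposition groups. By Chebotarev's theorem it is trivial, so the cocycle factors through $\Gal(F'/F)$. By (A) this group is the decomposition group at $v_1$, where the cocycle is a coboundary.

For each non-trivial $\zeta$ in our finite set, pick a place $v\notin S$ at which it is non-trivial. Replace $\FF\phi_v$ by the characteristic function of a small compact open neighbourhood of $y$ in $V^\vee(\OO_v)$, meeting the fibre over $p(y)$ only inside $G(F_v)y$. This removes the term of $\zeta$. It introduces no new classes, because the support has only shrunk. By \eqref{bump} we still have $O_y^{\kappa^\vee}(\FF\phi_v)\ne0$. Now \eqref{fibre} reads
$$\sum_{\eta\in\fK_y}\prod_vO_y^\eta(\FF\phi_v)=0.$$

\smallskip\noindent
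STEP 4. \emph{Isolating $\kappa^\vee$.} By (A), the groups $\fK_y$ and $\Pi_y(F)$ are unchanged on passing to $F_{v_1}$. So Proposition \ref{packet}(iv) leaves only the terms $\eta=a\kappa^\vee$ with $a\in\Pi_y(F)$. These terms are all equal. Indeed, by \eqref{change} the term of $\eta$ differs from that of $\kappa^\vee$ by the product over all $v$ of the local pairings $\lan a\cdot1,\eta\ran$. This product is $1$ by (G2), since $a\cdot1$ is a global class. Therefore $\prod_vO_y^{\kappa^\vee}(\FF\phi_v)=0$.

But the factor at $v_0$ is non-zero by \eqref{contra}, the factor at $v_1$ by Proposition \ref{packet}(iv), and the remaining factors by construction. This contradiction proves the theorem.
\end{proof}

\section{Stable functions on the Lie algebra of $\SU(3)$}\label{exsec}

We show here that cuspidality cannot be omitted from Corollary \ref{cusp}. Let $E\ne\C$, let $E'/E$ be a quadratic extension, and let $G$ be the quasi-split group $\SU(3)$ for $E'/E$. Its adjoint representation $\fg\simeq\fg^\vee$ is nice, and the sign function of \cite{KP} is trivial for it. As in \cite{KP}, we call $\phi\in\Sch(\fg)$ stable if its integrals over the $G(E)$-orbits in any one regular semisimple geometric orbit are equal.

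\begin{prop}
There is a stable $\phi\in\Sch(\fg)$ such that $\FF\phi$ is not stable. Thus the conjectured extension of \cite[Thm.~2.4.2]{KP} to all nice representations fails over every $E\ne\C$.
\end{prop}

\begin{proof}
Let $\ft\oplus\mathfrak n$ be a Borel subalgebra, where $\ft(E)=\{\operatorname{diag}(a,\bar a-a,-\bar a):a\in E'\}$. The corresponding torus is $T\simeq R_{E'/E}\mathbb G_m$, so $H^1(E,T)=1$. For a maximal compact subgroup $K$ satisfying the Iwasawa decomposition, put
$$\phi_T(X)=\int_K\int_{\mathfrak n(E)}\phi(k(X+Y))\,dY\,dk,\qquad X\in\ft(E).$$
For $b\in B_0(E)$ let $I(b)$ be the integral of $\phi$ over the $E$-points of $p^{-1}(b)$ against the quotient form $dX/dp$. We use two standard formulas of Harish-Chandra, valid up to positive constants: $(\FF\phi)_T=\FF(\phi_T)$, and $I(p(X))=\phi_T(X)$ for regular $X\in\ft(E)$.

We claim that $\phi_T(0)=0$ for every stable $\phi$. Let $X_+=\operatorname{diag}(a,-2a,a)$ with $\bar a=-a\ne0$, and let $b_0=p(X_+)$. There are two orbits of semisimple elements over $b_0$, represented by $X_+$ and some $X_-$. The two-dimensional eigenspace is an isotropic Hermitian plane for $X_+$ and an anisotropic one for $X_-$. The centralizer of $X_\pm$ is $EX_\pm\oplus\mathfrak s_\pm$, and the determinant on this plane is a non-degenerate ternary quadratic form on $\mathfrak s_\pm$. It is anisotropic on $\mathfrak s_-$. Writing elements of the centralizer as $rX_\pm+Y$, we get coordinates $r$ and $s=\det Y$ on $B(E)$ near $b_0$. Semisimple descent gives $I=I_++I_-$ near $b_0$. Here $I_\pm$ is the contribution of the orbits passing near $X_\pm$, and it has the form
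$$I_\pm(r,s)=\int_{\det Y=s}f_\pm(r,Y)\,|dY/d\det|$$
with $f_\pm$ a Schwartz--Bruhat function.

By Weil's formula, the Fourier transform of $I_\pm$ in $s$ is $O(|t|^{-3/2})$ in the dual variable $t$, locally uniformly in $r$. So $I_\pm$ extends continuously to $b_0$. The values of an anisotropic ternary form omit a class of $E^*/(E^*)^2$, hence $I_-(b_0)=0$. Now let $b\to b_0$ with $s$ a non-zero value of this form. Then $I(b)$ is a sum of a bounded number of equal orbital integrals, and $I_-(b)$ is a non-empty partial sum. Thus $I(b)=O(|I_-(b)|)\to0$. Approaching $b_0$ from $\ft(E)$ instead, we get $\phi_T(X_+)=I(b_0)=0$. Letting $a\to0$ proves the claim.

Finally, take a non-zero $\phi\ge0$ with compact support in the open set of conjugates of regular elements of $\ft(E)$. It is stable because $H^1(E,T)=1$. But $(\FF\phi)_T(0)$ is a positive multiple of $\int\phi_T>0$. By the claim, $\FF\phi$ is not stable.
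\end{proof}

\end{document}
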